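\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{pro}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}
\newtheorem*{question*}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\rin}{\mathrm{rin}}

\begin{document}

\title{Long Edges and Oda's Question for Pairs of Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let $L_1,L_2$ be nef line bundles on a projective toric variety $X$, and let $d$ be the Iitaka dimension of $L_2$. We prove that $H^0(X,L_1)\otimes H^0(X,L_2)\to H^0(X,L_1\otimes L_2)$ is surjective as soon as $L_1$ has degree at least $8d^{3/2}\log_2(2d)$ on every invariant curve not contracted by $L_2$. The bound does not depend on $X$ or on the degrees of $L_2$, and $L_1$ need not be a power of another line bundle. In fact the polytope of $L_1\otimes L_2$ is covered by the translates of the polytope of $L_1$ by the lattice points of the polytope of $L_2$. For the local form of this covering problem, and for high powers of $L_2$, the optimal bound is exactly $d$. The first result rests on a fixed point argument and on a rounding theorem for arbitrary lattice polytopes.

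\section{Introduction}

For nef line bundles $L_1,L_2$ on a projective toric variety $X$, consider the multiplication map
\begin{equation}\label{phi}
\Phi_{L_1,L_2}:H^0(X,L_1)\otimes H^0(X,L_2)\longrightarrow H^0(X,L_1\otimes L_2).
\end{equation}
Oda \cite{oda} asked whether it is onto when $X$ is smooth and $L_1$ is ample. Let $M$ be the character lattice and $P_L\subset M_\R$ the polytope of a nef line bundle $L$. Then (\ref{phi}) is onto if and only if every lattice point of $P_{L_1}+P_{L_2}$ is a sum of lattice points of the two summands. This certainly holds if the addition map
\begin{equation}\label{psi}
\Psi_{L_1,L_2}:P_{L_1}\times(P_{L_2}\cap M)\longrightarrow P_{L_1}+P_{L_2}
\end{equation}
is onto, and it is this stronger property that we study.

For surfaces Oda's question was answered positively by Fakhruddin \cite{fak}, and Haase, Nill, Paffenholz and Santos \cite{hnps} removed the smoothness assumption. The answer is also positive for smooth combinatorial products of simplices, see \cite{cll} and the references there. Much of the work in higher dimension concerns projective normality, where both bundles are powers of one ample bundle $L$. On an $n$-dimensional toric variety, $L^k$ is projectively normal for $k\ge n-1$ \cite{ew}. On a smooth threefold $L$ itself is projectively normal, see Curtis and Liu \cite{cl} and the work of Micha{\l}ek discussed there. Gubeladze \cite{gub} showed that divisibility can be replaced by a numerical condition: $L$ is projectively normal if $L.C\ge 4n(n+1)$ for all invariant curves $C$, that is, if $P_L$ has long edges. Haase and Hofmann \cite{hh} lowered this bound to $2n(n+1)$.

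For pairs, the numerical conditions in \cite{hh,xin} compare $L_1$ with other line bundles. Haase and Hofmann assume $L_1.C\ge n\,L_2.C$ for all $C$, which covers only finitely many $L_2$ for a given $L_1$. Xin \cite[Proposition 3.1]{xin} treats all nef $L_2$ at once, provided that $L_1.C>n\,B.C$ for every element $B$ of the Hilbert basis of the nef cone. That threshold depends on $X$, as does the finite exceptional set in the theorem on threefolds \cite[Theorem 2]{xin}. We show that no comparison is needed: long edges suffice for Oda's question itself. For $d\ge1$ put
\begin{equation}\label{r}
r(d)=\min\Big\{\,d\sqrt{d(d+1)/2}\,,\ \ 8d^{3/2}\log_2(2d)\Big\}.
\end{equation}

\begin{thm}\label{t1}
Let $L_1,L_2$ be nef line bundles on a projective toric variety $X$, and let $d=\dim P_{L_2}\ge 1$. Suppose that $L_1.C\ge r(d)$ for every invariant curve $C$ with $L_2.C>0$. Then $\Psi_{L_1,L_2}$ and $\Phi_{L_1,L_2}$ are surjective.

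In particular, if $L_1.C\ge r(\dim X)$ for all invariant curves $C$, then both maps are surjective for every nef line bundle $L_2$.
\end{thm}

The variety may be singular, and the bound involves only the Iitaka dimension $d$ of $L_2$. If $L_2$ is replaced by a high power, the problem becomes local at the vertices of $P_{L_2}$, as in \cite[Section 3.3]{xin}. In that case we determine the threshold exactly.

\begin{thm}\label{t2}
Let $X,L_1,L_2$ and $d$ be as in the first sentence of Theorem \ref{t1}. Suppose that $L_1.C\ge d$ for every invariant curve $C$ with $L_2.C>0$. Then

1) $P_{L_1}+K=P_{L_1}+(K\cap M)$ for the cone $K=\R_{\ge0}(P_{L_2}-v)$ at every vertex $v$ of $P_{L_2}$;

2) $\Psi_{L_1,L_2^k}$ and $\Phi_{L_1,L_2^k}$ are surjective for all large $k$.

\noindent The bound $d$ cannot be lowered in 1), nor in the assertion on $\Psi$ in 2).
\end{thm}

These results do not settle Oda's question, which allows $L_1$ to have degree one on invariant curves. We also do not know the best bound in Theorem \ref{t1}. For $\Psi$ it is at least $d$, and for $\Phi$ on singular varieties it is at least $d-1$ (Section \ref{low}).

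\subsection*{Strategy of the Proof and Outline of the Paper}\hfill

Write $P=P_{L_1}$ and $Q=P_{L_2}$. Given $w\in P+Q$, we need a lattice point of $Q$ in $w-P$. The hypothesis leaves room to move inside $P$, but none inside $Q$, which may have no lattice points other than its vertices. Any rounding must therefore stay exactly in $Q$. Section 3 provides such a rounding. If the primitive edge vectors of $Q$ have length at most one in some Euclidean norm, then each point of $Q$ is within $4\sqrt d\log_2(2d)$ of $Q\cap M$ (Proposition \ref{round}).

The norm has to be adapted to $w$, because only the edges of the relevant face of $Q$ can be controlled. In Section 4 we suppose that $w$ is not covered, and label each $q\in Q\cap M$ by an inequality of $P$ which $w-q$ violates. A system of weights on the inequalities determines both a face of $Q$ and a Euclidean norm. Kakutani's theorem gives a system of weights, and a point of the corresponding face, such that every inequality of positive weight labels a lattice point nearest to that point. The weighted sum of the violated inequalities then contradicts the rounding estimate.

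Theorem \ref{t2} is proved in Section 5, by descending through the faces of $P+K$ along greedily chosen rays.

Three of the tools are classical. The norm is that of Lewis \cite{lewis}, the labelling of lattice points by violated inequalities is in the spirit of Scarf \cite{scarf}, and the rounding by extreme points follows Beck and Fiala \cite{bf}. Apart from Kakutani's theorem and standard facts on polyhedra and toric varieties, everything used is proved below.

\subsection*{Conventions and Notations}\hfill

Toric varieties are normal, and $N$ is the lattice dual to $M$.

$\psi_P(u)$: the minimum of $u\in N_\R$ on the polytope $P$;

$P^u$: the face of $P$ on which this minimum is attained;

$\aff(F)$, $\rin(F)$: the affine hull and the relative interior of $F$.

An \emph{edge vector} of a lattice polytope is a primitive vector of $M$ parallel to one of its edges. Faces are nonempty, and a polytope is a face of itself.

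\section{Preliminary Materials}

\subsection{Polytopes with Long Edges}\hfill

We isolate the only property of the pair $(P,Q)$ that the proofs use.

\begin{definition}
Let $P\subset M_\R$ be any polytope, $Q$ a lattice polytope and $r>0$. We say that $P$ is $r$-long along $Q$ if, for every $u\in N_\R$ and every edge vector $e$ of $Q^u$, the face $P^u$ contains a segment $[y,y+re]$.
\end{definition}

\begin{lem}\label{dict}
Let $L_1,L_2$ be nef. If $L_1.C\ge r$ for every invariant curve $C$ with $L_2.C>0$, then $P_{L_1}$ is $r$-long along $P_{L_2}$.
\end{lem}

\begin{proof}
The fan $\Sigma$ of $X$ refines the normal fan of each $P_{L_i}$. The face of $P_{L_i}$ attached to a codimension one cone $\tau\in\Sigma$ is a segment in the direction $\tau^\perp$, of lattice length $L_i.C_\tau$ (see \cite[Chapter 6]{cls}).

Fix $u$ and an edge of $P_{L_2}^u$. The normal cone of this edge in $P_{L_2}$ contains $u$ and has codimension one, so it is a union of codimension one cones of $\Sigma$. Choose one of them, $\tau$, containing $u$. Then $\tau^\perp$ is the direction of the edge and $L_2.C_\tau>0$. Hence the face of $P_{L_1}$ attached to $\tau$ is a parallel segment of lattice length at least $r$. It lies in $P_{L_1}^u$ because $u\in\tau$.
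\end{proof}

\begin{lem}\label{short}
Let $P$ be $r$-long along $Q$. Given $u_1,\dots,u_n\in N_\R$ and $c_1,\dots,c_n\ge0$, put
\[
U=\sum_ic_iu_i,\qquad \delta=\psi_P(U)-\sum_ic_i\psi_P(u_i).
\]
Then $\delta\ge0$, and $\sum_ic_i|u_i(e)|\le 2\delta/r$ for every edge vector $e$ of $Q^U$.
\end{lem}

\begin{proof}
The functions $s_i=u_i-\psi_P(u_i)$ are nonnegative on $P$, and $\sum_ic_is_i$ equals $\delta$ on $P^U$. Thus $\delta\ge0$. If $[y,y+re]\subseteq P^U$, then
\[
r|u_i(e)|=|s_i(y+re)-s_i(y)|\le s_i(y+re)+s_i(y).
\]
Multiply by $c_i$ and sum over $i$.
\end{proof}

\subsection{Euclidean Norms Attached to Weighted Linear Forms}\hfill

The next lemma is the $\ell_1$ case of Lewis's construction \cite{lewis}. We include a proof since we need continuity in the weights.

\begin{lem}\label{lew}
Let $V$ be a real vector space of dimension $d\ge1$, and let $u_1,\dots,u_n$ span $V^*$. There is a Euclidean norm $\|\cdot\|_b$ on $V$, depending continuously on $b\in\R_{>0}^n$, such that
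\[
\sum_ib_i\|u_i\|_b^*=d\qquad\text{and}\qquad\|x\|_b\le\sum_ib_i|u_i(x)|\quad\text{for all }x\in V.
\]
Here $\|\cdot\|_b^*$ is the dual norm.
\end{lem}

\begin{proof}
Identify $V$ and $V^*$ with $\R^d$ and its standard norm $|\cdot|$. The function $g_b(B)=\sum_ib_i|Bu_i|$ is a norm on $d\times d$ matrices. Let $A$ maximize the determinant on the compact convex set of positive semidefinite matrices with $g_b\le d$. Then $A$ is positive definite and $g_b(A)=d$. It is unique since $\log\det$ is strictly concave.

If $b^{(k)}\to b$, then $g_{b^{(k)}}/g_b\to1$ uniformly on nonzero matrices. So the corresponding maximizers are bounded, and each of their limit points is a maximizer for $b$. Hence $A$ depends continuously on $b$.

Put $\|x\|_b=|A^{-1}x|$. Then $\|u\|_b^*=|Au|$, which gives the equality. For the inequality, note that replacing a matrix $B$ by $(B^TB)^{1/2}$ changes neither $g_b(B)$ nor $|\det B|$. Therefore
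\[
|\det B|\le (g_b(B)/d)^d\det A\qquad\text{for every matrix }B.
\]
Suppose $\|x\|_b=1$. Put $y=A^{-1}x$, $S=\sum_ib_i|u_i(x)|$ and $B=(I+tyy^T)A$ with $t>0$. Then $\det B=(1+t)\det A$. Also $Bu_i=Au_i+tu_i(x)y$, so $g_b(B)\le d+tS$. We obtain $1+t\le(1+tS/d)^d$, and letting $t\to0$ gives $S\ge1$.
\end{proof}

\section{Rounding inside a Lattice Polytope}

In this section we prove the following estimate, which involves only one polytope. Put
\[
\mu(d)=\min\Big\{\sqrt{d(d+1)/8}\,,\ \ 4\sqrt d\,\log_2(2d)\Big\}.
\]
The function $\mu$ is increasing, and $r(d)=2d\,\mu(d)$.

\begin{pro}\label{round}
Let $Q$ be a lattice polytope of dimension $d\ge1$. Let $\|\cdot\|$ be a Euclidean norm in which every edge vector of $Q$ has length at most $\ell$. Then for every $z_0\in Q$ there is $q\in Q\cap M$ with $\|q-z_0\|\le\mu(d)\,\ell$.
\end{pro}

The center of the unit cube shows that the factor must be at least $\sqrt d/2$. After scaling the norm we assume $\ell=1$, and we prove the two bounds separately.

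\subsection{Descending One Facet at a Time}\hfill

\begin{lem}\label{round1}
There is $q\in Q\cap M$ with $\|q-z_0\|^2\le d(d+1)/8$.
\end{lem}

\begin{proof}
We use induction on $d$, starting from the trivial case $d=0$. Choose a vertex $v$ and linearly independent edge vectors $e_1,\dots,e_d$, and write $z_0=v+\sum\theta_ie_i$. Round the $\theta_i$ independently at random to adjacent integers, preserving their means. The expected squared displacement is at most $d/4$. So some $q\in\aff(Q)\cap M$ satisfies $\|q-z_0\|^2\le d/4$. If $q\in Q$ we are done.

Otherwise, let $z$ be a point of the relative boundary of $Q$ nearest to $z_0$, and let $F$ be a facet containing $z$. Then $\|z-z_0\|^2\le d/4$. The ball in $\aff(Q)$ with center $z_0$ and radius $\|z-z_0\|$ lies in $Q$, so $z$ is the orthogonal projection of $z_0$ to $\aff(F)$. By induction there is $q'\in F\cap M$ with $\|q'-z\|^2\le d(d-1)/8$. Then
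\[
\|q'-z_0\|^2\le d(d-1)/8+d/4=d(d+1)/8.\qedhere
\]
\end{proof}

\subsection{Choosing the Face in Advance}\hfill

The argument above may pay $d/4$ for a single dimension. To avoid this, we first pass to a face whose own faces are far away in proportion to their codimension. Inside that face the rounding can be completed without any further descent.

\begin{lem}\label{round2}
Let $m=\lfloor\log_2d\rfloor+1$. There is $q\in Q\cap M$ with $\|q-z_0\|^2\le16m^2d$.
\end{lem}

\begin{proof}
Put $\Lambda=16m^2$. The proof has three steps.

\smallskip
\emph{Step 1. The face.} Among all pairs consisting of a face $F$ of $Q$ and a point $z\in F$, choose one minimizing $\|z-z_0\|^2+\Lambda\dim F$. Let $j=\dim F$. Comparison with the pair $(Q,z_0)$ gives
\begin{equation}\label{budget}
\|z-z_0\|^2+\Lambda j\le\Lambda d.
\end{equation}
By minimality $z\in\rin(F)$, and hence $z$ is the orthogonal projection of $z_0$ to $\aff(F)$. Minimality and Pythagoras' theorem now give
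\begin{equation}\label{far}
\|y-z\|^2\ge\Lambda s\qquad\text{whenever $y$ lies in a face of $F$ of dimension $j-s$.}
\end{equation}
If $j=0$ we take $q=z$. Otherwise choose linearly independent edge vectors $e_1,\dots,e_j$ of $F$, and write $E\xi=\sum_i\xi_ie_i$ for $\xi\in\R^j$.

\smallskip
\emph{Step 2. Rounding half of the coordinates.} We claim that if $\theta\in\R^j$ has exactly $k$ nonintegral coordinates, then there is $\xi\in\R^j$ such that
\begin{equation}\label{half}
\|E\xi\|^2\le4k,\qquad z+mE\xi\in F,\qquad\theta+\xi\text{ has at most $k/2$ nonintegral coordinates.}
\end{equation}
For $k=0$ take $\xi=0$. Otherwise let $J$ be the set of nonintegral coordinates. The Gram matrix of $(e_i)_{i\in J}$ has trace at most $k$. Hence its eigenvectors with eigenvalue at most $4$ span a subspace $W\subseteq\R^J$ of codimension at most $k/4$. Consider the polytope
\[
\mathcal P=\big\{\xi\in W\;\big|\;\lfloor\theta_i\rfloor\le\theta_i+\xi_i\le\lceil\theta_i\rceil\text{ for }i\in J,\quad z+mE\xi\in F\big\}.
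\]
It contains $0$. Let $\xi$ be one of its vertices. Since $|\xi_i|\le1$ and $\xi\in W$, we have $\|E\xi\|^2\le4k$.

Let $F'$ be the face of $F$ containing $z+mE\xi$ in its relative interior, and let $s=j-\dim F'$. By (\ref{far}) we have $\Lambda s\le4m^2k$, that is, $s\le k/4$. Thus the requirements that $\zeta\in\R^J$ lie in $W$ and that $E\zeta$ be parallel to $F'$ amount to at most $k/2$ linear equations. If $\theta+\xi$ had more than $k/2$ nonintegral coordinates, these equations would have a nonzero solution $\zeta$ supported on those coordinates. Then $\xi\pm t\zeta\in\mathcal P$ for small $t>0$, which is impossible for a vertex. This proves (\ref{half}).

\smallskip
\emph{Step 3. Iteration.} Write $z=v+E\theta^{(0)}$ with $v$ a vertex of $F$. For $t=1,\dots,m$, apply Step 2 to $\theta^{(t-1)}$ to get $\xi^{(t)}$, and put $\theta^{(t)}=\theta^{(t-1)}+\xi^{(t)}$. The point $z$ in (\ref{half}) is the same in every application. Since $j<2^m$, the vector $\theta^{(m)}$ is integral. The lattice point
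\[
q=v+E\theta^{(m)}=\frac1m\sum_{t=1}^m\big(z+mE\xi^{(t)}\big)
\]
lies in $F$ by convexity, and $\|q-z\|\le2m\sqrt j$. By (\ref{budget}),
\[
\|q-z_0\|^2=\|q-z\|^2+\|z-z_0\|^2\le\Lambda j+\|z-z_0\|^2\le\Lambda d.\qedhere
\]
\end{proof}

Since $m\le\log_2(2d)$, Lemmas \ref{round1} and \ref{round2} prove Proposition \ref{round}.

\section{Coverings of Polytopes and Proof of Theorem \ref{t1}}

We use Kakutani's theorem \cite{kak}: if a set-valued map $T$ from a nonempty compact convex subset of a Euclidean space to itself has closed graph and nonempty convex values, then $x\in T(x)$ for some $x$.

\begin{pro}\label{cover}
Let $Q$ be a lattice polytope of dimension $d\ge1$, and let $P$ be a polytope which is $r(d)$-long along $Q$. Then $P+Q=P+(Q\cap M)$.
\end{pro}

\begin{proof}
After a lattice translation, $Q$ lies in a $d$-dimensional linear subspace $V\subseteq M_\R$. Put $Y=Q\cap M$. Choose $u_1,\dots,u_n\in N_\R$ with
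\[
P=\{x\in M_\R\mid u_i(x)\ge\psi_P(u_i)\text{ for }1\le i\le n\}.
\]
As $P$ is bounded, the restrictions of the $u_i$ span $V^*$. Suppose that some $w\in P+Q$ does not lie in $P+Y$. Since $Y$ is finite, there are $\eta>0$ and a labelling $\lambda:Y\to\{1,\dots,n\}$ such that
\begin{equation}\label{label}
u_{\lambda(q)}(w-q)\le\psi_P(u_{\lambda(q)})-\eta\qquad\text{for all }q\in Y.
\end{equation}
Let $\kappa$ be the maximum of $\sum_i|u_i(e)|$ over the edge vectors $e$ of $Q$. Fix $\epsilon>0$ with $d\mu(d)\kappa\epsilon<\eta$.

\smallskip
\emph{Step 1. A fixed point.} Let $\Delta=\{c\in\R^n_{\ge0}\mid\sum c_i=1\}$. For $c\in\Delta$ put $U(c)=\sum c_iu_i$. Let $\|\cdot\|_{(c)}$ be the norm on $V$ that Lemma \ref{lew} attaches to the forms $u_i|_V$ and the weights $b_i=c_i+\epsilon$. For $(c,z)\in\Delta\times Q$, let $Y(c,z)$ be the set of points of $Y$ nearest to $z$ in this norm, and define
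\[
T(c,z)=\big\{c'\in\Delta\;\big|\;c'_i=0\text{ for }i\notin\lambda(Y(c,z))\big\}\times Q^{U(c)}.
\]
The values of $T$ are nonempty and convex. The norm is continuous in $c$ and $Y$ is finite, so $Y(\tilde c,\tilde z)\subseteq Y(c,z)$ for all $(\tilde c,\tilde z)$ near $(c,z)$. The condition that $z'$ minimizes $U(c)$ on $Q$ is closed in $(c,z')$. Hence $T$ has closed graph, and it has a fixed point $(c,z)$.

Write $U=U(c)$. The fixed point property says that $z\in Q^U$, and that for each $i$ with $c_i>0$ there is $q_i\in Y(c,z)$ with $\lambda(q_i)=i$. All the $q_i$ have the same distance from $z$, namely
\[
D=\min_{q\in Y}\|q-z\|_{(c)}.
\]
Put $\delta=\psi_P(U)-\sum c_i\psi_P(u_i)$ as in Lemma \ref{short}. Sums involving $q_i$ will run over the indices with $c_i>0$.

\smallskip
\emph{Step 2. A lower bound for $D$.} Since $w\in P+Q$ and $z\in Q^U$, we have $U(w)-U(z)\ge\psi_P(U)$. Together with (\ref{label}) this gives
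\[
\sum_ic_iu_i(q_i-z)=U(w)-U(z)-\sum_ic_iu_i(w-q_i)\ge\delta+\eta.
\]
The left side is at most $D\sum_ic_i\|u_i|_V\|^*_{(c)}$, which is at most $dD$ by Lemma \ref{lew}. Thus
\begin{equation}\label{lower}
dD\ge\delta+\eta.
\end{equation}

\smallskip
\emph{Step 3. An upper bound for $D$.} By Lemmas \ref{lew} and \ref{short}, every edge vector $e$ of $Q^U$ satisfies
\[
\|e\|_{(c)}\le\sum_i(c_i+\epsilon)|u_i(e)|\le\frac{2\delta}{r(d)}+\kappa\epsilon.
\]
Apply Proposition \ref{round} to the lattice polytope $Q^U$ and its point $z$; if $Q^U$ is a vertex, then simply $D=0$. As $\mu$ is increasing and $r(d)=2d\mu(d)$, we obtain
\[
dD\le d\mu(d)\Big(\frac{2\delta}{r(d)}+\kappa\epsilon\Big)=\delta+d\mu(d)\kappa\epsilon<\delta+\eta.
\]
This contradicts (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{dict} and Proposition \ref{cover}, the map $\Psi_{L_1,L_2}$ is surjective. If a lattice point is written as $y+q$ with $y\in P_{L_1}$ and $q\in P_{L_2}\cap M$, then $y\in M$. So $\Phi_{L_1,L_2}$ is surjective too. The last assertion follows because $r$ is increasing, $\dim P_{L_2}\le\dim X$, and the case where $P_{L_2}$ is a point is trivial.
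\end{proof}

Since the bound does not depend on the size of $P_{L_2}$, it passes to unbounded polyhedra. This answers Questions 1 and 2 of \cite{xin} for line bundles with long edges.

\begin{cor}
Suppose that $L_1.C\ge r(\dim X)$ for all invariant curves $C$. Let $L_2,L_3$ be nef, and let $K$ be the cone of $P_{L_3}$ at a vertex $v$. Then
\[
P_{L_1}+P_{L_2}+K=P_{L_1}+\big((P_{L_2}+K)\cap M\big).
\]
\end{cor}

\begin{proof}
The polyhedron $P_{L_2}+K$ is the union over $k\ge1$ of the polytopes $P_{L_2}+k(P_{L_3}-v)$. Apply Theorem \ref{t1} to the pairs $(L_1,L_2\otimes L_3^k)$.
\end{proof}

\section{The Local Question and Proof of Theorem \ref{t2}}

\subsection{Descent along the Rays}\hfill

\begin{pro}\label{local}
Let $Q$ be a lattice polytope of dimension $d\ge1$, let $P$ be $d$-long along $Q$, and let $K=\R_{\ge0}(Q-v)$ for a vertex $v$ of $Q$. Then $P+K=P+(K\cap M)$.
\end{pro}

\begin{proof}
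Put $G=P+K$. Its faces are the sets $P^u+K^u$, where $u$ is nonnegative on $K$ and $K^u=K\cap u^\perp$. In particular the recession cone of a face of $G$ is a face of $K$, and every bounded face of $G$ lies in $P$. By a \emph{generator} of a face of $K$ we mean the primitive vector of one of its extreme rays.

Starting from any point of $G$, subtract generators of $K$ as long as the result stays in $G$. This process stops, because a linear form positive on $K\setminus\{0\}$ is bounded below on $G$. So it suffices to show that $x\in P$ whenever
\begin{equation}\label{stuck}
x\in G\quad\text{and}\quad x-e\notin G\ \text{ for every generator $e$ of $K$.}
\end{equation}
We fix an arbitrary $\alpha\in N_\R$ and prove that $\alpha(x)\le\max_P\alpha$.

Set $x_0=x$. Given $x_j$, let $G_j$ be the face of $G$ with $x_j\in\rin(G_j)$, and let $K_j$ be its recession cone. If $K_j=0$, stop. Otherwise choose a generator $e_j$ of $K_j$ with $\alpha(e_j)$ minimal. Let $t_j$ be the largest number with $x_j-t_je_j\in G_j$, and put $x_{j+1}=x_j-t_je_j$.

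We have $0<t_j<1$. Indeed $x\in x_j+K$, so $t_j\ge1$ would contradict (\ref{stuck}). Moreover $e_j\notin K_{j+1}$, for otherwise we could move from $x_{j+1}\in\rin(G_{j+1})$ further in the direction $-e_j$. Hence $K_{j+1}$ is a proper face of $K_j$. The procedure therefore stops after $s\le d$ steps, at a point $x_s$ of a bounded face, and $x_s\in P$.

We may assume $s\ge1$. Put $a=\alpha(e_{s-1})$. The choice of the generators gives $\alpha(e_0)\le\dots\le\alpha(e_{s-1})=a$, and
\[
\alpha(x)=\alpha(x_s)+\sum_{j<s}t_j\alpha(e_j).
\]
If $a\le0$, then $\alpha(x)\le\alpha(x_s)$ and we are done. Suppose that $a>0$. Let $y$ have the largest value of $\alpha$ among the vertices of $G_{s-1}$. Since $x_s$ lies in a bounded face of $G_{s-1}$, we get
\begin{equation}\label{est}
\alpha(x)\le\alpha(y)+da.
\end{equation}
The form $\alpha$ is unbounded above on $G_{s-1}$, so it increases along some edge of $G_{s-1}$ starting at $y$. By the choice of $y$ this edge is unbounded. It equals $y+\R_{\ge0}e$ for a generator $e$ of $K_{s-1}$, and $\alpha(e)\ge a$.

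Write this edge as $P^u+K^u$. Then $K^u=\R_{\ge0}e$, so $Q^u$ is an edge of $Q$ with edge vector $e$. The face $P^u$ is a segment starting at $y$ in the direction $e$. As $P$ is $d$-long along $Q$, it contains $y+de$. Now (\ref{est}) gives $\alpha(x)\le\alpha(y+de)\le\max_P\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $P=P_{L_1}$ and $Q=P_{L_2}$. Part 1) follows from Lemma \ref{dict} and Proposition \ref{local}.

For 2), let $w=y_0+z_0$ with $y_0\in P$ and $z_0\in kQ$. By Carath\'eodory's theorem, $z_0/k$ is a convex combination of vertices of $Q$ in which some vertex $v$ has weight at least $1/(d+1)$. Translate $Q$ so that $v=0$, and let $V$ be its linear span. By 1), we have $w=y+q$ with $y\in P$ and $q\in K\cap M$. Thus $q$ satisfies the inequalities of the facets of $kQ$ through $0$.

Any other facet is given by $f\le k$, where $f\in V^*$ and $f\le1$ defines a facet of $Q$. Since $q-z_0\in(P-P)\cap V$, we have
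\[
f(q)\le\frac{kd}{d+1}+\max_{(P-P)\cap V}f.
\]
There are only finitely many pairs $(v,f)$. So the right side is at most $k$ once $k$ exceeds a bound independent of $w$, and then $q\in kQ$. The optimality of $d$ is shown in Remark \ref{ex1}.
\end{proof}

\subsection{Lower Bounds}\label{low}\hfill

\begin{rem}\label{ex1}\normalfont
On $\mathbb P^d$ take $L_1=\mathcal O(d-1)$ and $L_2=\mathcal O(k)$. Realize the polytope of $\mathcal O(j)$ as $\{x\in\R^{d+1}_{\ge0}\mid\sum x_i=j\}$, and put $\theta=d/(d+1)$. The point $w=(k-1+\theta,\theta,\dots,\theta)$ lies in $P_{L_1}+P_{L_2}$. The integer parts of its coordinates add up to $k-1$, so it is not in the image of $\Psi_{L_1,L_2}$. This holds for every $k\ge1$.

In the affine coordinates $x_1,\dots,x_d$ at a vertex we have $P_{L_1}+K=K=\R^d_{\ge0}$. The point $(\theta,\dots,\theta)$ has coordinate sum greater than $d-1$, so it is not in $P_{L_1}+\Z^d_{\ge0}$. Hence the bound in Theorem \ref{t2} is optimal.
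\end{rem}

\begin{rem}\normalfont
For $\Phi$ there is the following standard example, cf.\ \cite{ew}. Let $d\ge3$, and let $Q\subset\R^d$ be the simplex whose vertices are $0$, the first $d-1$ unit vectors and $(1,\dots,1,d-1)$. Its only lattice points are its vertices. The point $(1,\dots,1)\in(d-1)Q$ is the combination of the vertices with coefficient $1/(d-1)$ at the last one and $(d-2)/(d-1)$ at the others. These coefficients add up to $d-1$ and are all less than one, so the point does not lie in $(d-2)Q+(Q\cap M)$. Thus degree $d-2$ does not suffice for $\Phi$ on singular varieties.
\end{rem}

These examples and Theorem \ref{t2} suggest the following question, which we leave open.

\begin{question*}
Does Theorem \ref{t1} remain true with $r(d)$ replaced by $d$?
\end{question*}

\end{document}
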